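\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title{Hadwiger's theorem for multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that mixed multiplicities are the only additive invariants of ideals, in the sense in which Hadwiger's theorem characterizes the intrinsic volumes of convex bodies. Consider invariants of pairs $I,J$ of $m_R$-primary ideals in complete normal local domains $R$ over an algebraically closed field of any characteristic. If such an invariant depends only on integral closures, is monotone and additive in $I$, and satisfies the degree formula for finite extensions, then it is a linear combination of the mixed multiplicities of $I$ and $J$. On a single power series ring, invariance under linear changes of coordinates suffices. On a single excellent normal local domain containing an infinite field, every continuous additive invariant is a polynomial whose term of degree $\dim R$ is a multiple of the multiplicity.
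\end{abstract}

\maketitle

\section{Introduction}

Two $m_R$-primary ideals $I$ and $J$ in a $d$-dimensional local ring $R$ have $d+1$ mixed multiplicities, which are determined by the expansion
$$
e(I^aJ^b)=\sum_{j=0}^d\binom dj e(I^{[j]},J^{[d-j]})a^jb^{d-j}.
$$
These numbers go back to Bhattacharya \cite{Bh}, Rees \cite{R1}, and Risler and Teissier \cite{T1}; see \cite[Chapter 17]{HS} for an exposition. We put $e_j(I)=e(I^{[j]},m_R^{[d-j]})$. For the Jacobian ideal of an isolated hypersurface singularity, the $e_j$ form Teissier's sequence $\mu^*$.

Much of the subject has been guided by a comparison with mixed volumes. The Minkowski inequalities and their cases of equality are due to Teissier \cite{T2}, \cite{T3}, Rees and Sharp \cite{RS} and Katz \cite{Ka}. Cutkosky, Sarkar and Srinivasan \cite{CSS} extended the inequalities to filtrations. Cutkosky \cite{C1} determined the case of equality for bounded filtrations, and Blum, Liu and Qi \cite{BLQ} and Cutkosky \cite{C2} did so for arbitrary ones. The comparison is made concrete by the convex bodies attached to ideals in \cite{KK} and \cite{C1}.

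Convex geometry also has a theorem which explains why these particular numbers occur. Call a function $\phi$ of convex bodies in $\RR^d$ additive if
$$
\phi(P)+\phi(Q)=\phi(P\cup Q)+\phi(P\cap Q)
$$
whenever $P\cup Q$ is convex. Hadwiger \cite{H} proved that a continuous additive function which is invariant under rigid motions is a linear combination of the $d+1$ mixed volumes of a body with the unit ball. In this paper we prove the corresponding theorem in local algebra. It concerns all $m_R$-primary ideals, and is not restricted to monomial ones.

\subsection{A characterization of mixed multiplicities}
Write $I\sim J$ if $I$ and $J$ have the same integral closure.

\begin{Definition}\label{DefAdd}
Let $\phi$ be a real function on the $m_R$-primary ideals of a local domain $R$ which depends only on integral closure. We call $\phi$ additive if
$$
\phi(I)+\phi(I')=\phi(K)+\phi(K')
$$
whenever $II'\sim KK'$ and $K\sim I+fI'$ for some nonzero $f\in R$. We call $\phi$ monotone if $I\subset I'$ implies $\phi(I)\ge\phi(I')$.
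\end{Definition}

The two conditions on $I,I',K,K'$ say that, on a suitable blowup, $K$ is the sum of $I$ and $fI'$, and $fK'$ is their intersection. Multiplication by $f$ plays the part of a translation. If $f$ and the ideals are monomial, the conditions say that the Newton polyhedron of $I$ and a translate of that of $I'$ have convex union, with the union and the intersection given by $K$ and $fK'$.

\begin{Theorem}[Theorem \ref{ThmNat}]\label{IntroNat}
Fix $d\ge2$ and an algebraically closed field $k$. Suppose that a real number $\phi(R;I,J)$ is assigned to each $d$-dimensional complete normal local domain $R$ over $k$ with residue field $k$ and each pair of $m_R$-primary ideals $I,J$, and that it depends only on the integral closures of $I$ and $J$. Then the following are equivalent.
\begin{enumerate}
\item[1)] $\phi$ is additive and monotone in $I$, and for every finite injective $k$-algebra homomorphism $R\to R'$ of such rings,
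\begin{equation}\label{eqDeg}
\phi(R';IR',JR')=[{\rm QF}(R'):{\rm QF}(R)]\,\phi(R;I,J).
\end{equation}
\item[2)] There are constants $c_0\in\RR$ and $c_1,\ldots,c_d\ge0$ such that, for all $R$, $I$ and $J$,
$$
\phi(R;I,J)=\sum_{j=0}^dc_j\,e(I^{[j]},J^{[d-j]}).
$$
\end{enumerate}
\end{Theorem}

Condition 1) makes no assumption of homogeneity or polynomiality, and it does not ask for additivity or monotonicity in $J$.

\subsection{Hadwiger's theorem in a power series ring}
To work in one ring at a time we pass from ideals to Noetherian filtrations. Let $R$ be an excellent normal local domain of dimension $d\ge2$ which contains an infinite field. Let $V(R)$ be the set of $m_R$-valuations, that is, of divisorial valuations dominating $R$. A nonzero ideal $I$ defines the function $h_I(v)=v(I)$ on $V(R)$. We abbreviate $h_{(f)}$ to $h_f$ and $h_{m_R}$ to $h_m$. Put
$$
N(R)=\{\alpha h_I\mid \alpha\in\QQ_{>0},\ I\text{ is $m_R$-primary}\}.
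$$
These are the functions $v\mapsto\gamma_v(\mathcal I)$ of \cite{C1}, for $\mathcal I$ a Noetherian $m_R$-filtration. They take the place of support functions. The mixed multiplicities extend to $N(R)$ by homogeneity.

A function $\phi:N(R)\to\RR$ is \emph{additive} if $\phi(a)+\phi(a')=\phi(b)+\phi(b')$ whenever
$$
a+a'=b+b'\quad\text{and}\quad b=\min(a,a'+\alpha h_f)
$$
for some $\alpha\in\QQ_{\ge0}$ and some nonzero $f\in R$. It is \emph{monotone} if $a\le b$ implies $\phi(a)\le\phi(b)$. It is \emph{continuous} if it is continuous for the norm $\|u\|=\sup_v|u(v)|/v(m_R)$, which replaces the Hausdorff metric. We will see that monotone additive functions are continuous.

\begin{Theorem}[Theorem \ref{ThmHad}]\label{IntroHad}
Let $R=k[[x_1,\ldots,x_d]]$, where $k$ is an infinite field and $d\ge2$. The continuous additive functions on $N(R)$ which are invariant under ${\rm SL}_d(k)$ are precisely the functions $\sum_{j=0}^dc_je_j$ with $c_j\in\RR$. Such a function is monotone if and only if $c_1,\ldots,c_d\ge0$.
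\end{Theorem}

Thus Teissier's sequence is a complete set of continuous, additive, coordinate free invariants. It follows that every such invariant has a limit along every $m_R$-filtration, Noetherian or not (Corollary \ref{CorFil}). As in convex geometry, the theorem also yields a kinematic formula (Corollary \ref{CorKin}). The examples of Section \ref{SecEx} show that invariance, continuity and the factor $f$ are all needed.

\subsection{The multiplicity of a normal local domain}
When there is no symmetry there are many more additive functions. Nevertheless they are all polynomials, and there is only one in top degree, up to a constant.

\begin{Theorem}[Theorems \ref{ThmPoly} and \ref{ThmTop}]\label{IntroTop}
Let $R$ be an excellent normal local domain of dimension $d\ge2$ containing an infinite field, and let $\phi$ be a continuous additive function on $N(R)$. Then $\phi=\phi_0+\cdots+\phi_d$, where $\phi_j$ is a continuous, additive, homogeneous polynomial of degree $j$, and $\phi_d$ is a constant multiple of the multiplicity $e$.
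\end{Theorem}

The models for this statement are McMullen's decomposition theorem \cite{M1} and Hadwiger's characterization of volume \cite{H}; see \cite[Chapter 6]{S}.

Earlier axiomatic descriptions of multiplicity, such as those of Auslander and Buchsbaum \cite{AB} and Wright \cite{W}, let the module vary and use exact sequences of modules. Here only the ideal varies. For toric varieties, additive functions of polytopes are related to intersection theory through the polytope algebra \cite{M2}, \cite{Bo}, and the coconvex bodies arising from monomial ideals are studied in \cite{KT}. We know of no earlier classification for arbitrary ideals. The description of ideals by functions on valuations follows \cite{BFJ} and \cite{BLQ}.

\section{An overview of the proof}

\subsection{Polynomiality} Additivity says that certain second differences of $\phi$ vanish. In Section \ref{SecPoly} we cut a divisor by the $d$ elements of a joint reduction, and deduce that all differences of order $d+1$ vanish. This replaces $\phi$ by symmetric multilinear forms $\Phi$, of degrees $j\le d$, on the space of exceptional divisors over $R$.

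\subsection{Forms of top degree} A form of degree $d$ is determined by a function on systems of parameters (Section \ref{SecSym}). In a regular local ring this function is a multiple of the multiplicity (Section \ref{SecReg}). This extends Fulton's characterization of the intersection number of plane curves \cite{F1}. The proof links an arbitrary curve to a line by a projection, in the spirit of Claborn and Fossum \cite{CF}.

In Section \ref{SecLoc} we apply this result to the local rings of a blowup. In degree $d$ it assigns a weight to each regular closed point of the closed fiber. Continuity bounds the weights, and Riemann--Roch on curves then shows that they are proportional to the degrees of the points (Section \ref{SecTop}).

\subsection{Invariant forms} Let $R=k[[x_1,\ldots,x_d]]$. The main step of Section \ref{SecHad} shows that an invariant form of degree $j$ vanishes on divisors lying over a subset of codimension $s\ge j$ in the exceptional $\PP^{d-1}$. We arrange $q^s$ translates of such a divisor in a grid, and show that their sum can be added to $h_m$ with a coefficient of order $1/q$. This changes $h_m$ by $O(1/q)$, while it changes the value of the form by terms of order at least $q^{s-j}$. Continuity forces those terms to vanish. The construction is a substitute for Hadwiger's rotation means. What remains of the form is a homomorphism on a Chow group of $\PP^{d-1}$, hence a single constant.

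Finally, Section \ref{SecNat} passes to all normal singularities, by sorting the conjugates of an ideal in a normal extension.

\section{Notation}

Local rings are Noetherian. We write ${\rm QF}(R)$ for the quotient field of a domain and $\ell$ for length. In a multilinear form, $u^{[i]}$ means that $u$ is repeated $i$ times, and $*$ stands for the remaining arguments. The difference operator is $\Delta_u\phi(x)=\phi(x+u)-\phi(x)$. Minima, maxima and inequalities of functions are pointwise. The empty set has negative dimension.

Unless we say otherwise, $R$ is an excellent normal local domain of dimension $d\ge2$ which contains an infinite field, and $N=N(R)$.

\section{Preliminaries}\label{SecPre}

\subsection{Functions on valuations}
For $m_R$-primary ideals, $h_I=h_J$ if and only if $I\sim J$, since the Rees valuations belong to $V(R)$ \cite[Chapter 10]{HS}. Each $a\in N$ lies between two positive multiples of $h_m$. Let $G=G(R)=N-N$, a vector space over $\QQ$. For every finite subset $\Omega\subset G$ there is $A\in N$ with $A+\Omega\subset N$.

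The cone $N$ is closed under sums and minima, so $G$ is closed under minima and maxima. The formula $\min(h_I-h_J,h_f)=h_{I+fJ}-h_J$ shows that $\min(u,\alpha h_f)\in G$ for $u\in G$, $\alpha\in\QQ_{\ge0}$ and $0\ne f\in R$.

\subsection{Models}
A \emph{model} is the normalized blowup $Y$ of an $m_R$-primary ideal. Its closed fiber $Y_0$ is connected and has pure dimension $d-1$. Its regular locus $Y_{\rm reg}$ is open, and $\dim(Y_0\setminus Y_{\rm reg})\le d-2$. Every point of $Y_0$ is the center of an element of $V(R)$.

A Cartier divisor $H$ supported on $Y_0$ defines an element of $G$, which we also call $H$, and
$$
\Gamma(Y,\cO_Y(-H))=\{f\in R\mid h_f\ge H\}.
$$
Every element of $G$ is a rational multiple of such a divisor on some model, and it is nonnegative exactly when the divisor is effective. An ideal sheaf $\mathfrak a$ cosupported in $Y_0$ defines $h_{\mathfrak a}\in G$, as one sees by twisting with an ample divisor. The normalized blowup of $\mathfrak a$ is again a model. If $D$ is effective and the $f_i$ are sections of $\cO_Y(-H_i)$, then the ideal of their common zero scheme on $D$ defines the function $\min(D,\min_i(h_{f_i}-H_i))$.

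Let $Z\subset Y_0$ be closed. We say that $u\in G$ is \emph{supported over} $Z$ if $u(v)=0$ whenever the center of $v$ on $Y$ is not in $Z$. Let $G_Z$ be the span of the $h_{\mathfrak a}$ with $\mathfrak a$ cosupported in $Z$. Representing $u$ by a divisor on a higher model shows the following. If $u$ is supported over $Z$ and vanishes at all valuations centered at a generic point $\zeta$ of $Z$, then $u$ is supported over a closed subset of $Z$ not containing $\zeta$.

If $I_1\cO_Y,\ldots,I_r\cO_Y$ are invertible, then general elements $f_i\in I_i$, viewed as sections of $I_i\cO_Y$, cut $Z$ down to dimension at most $\dim Z-r$. For $r=d$ and $Z=Y_0$ we obtain a system of parameters with
\begin{equation}\label{eqJoint}
\min_i(h_{f_i}-h_{I_i})=0.
\end{equation}
This is a joint reduction in the sense of Rees \cite{R2}.

\subsection{Mixed multiplicities}
The mixed multiplicity extends to a symmetric multilinear form $e$ on $G^d$. For Cartier divisors $D\ge0,H_2,\ldots,H_d$ supported on $Y_0$, \cite[Theorem 5.2]{CM} gives
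\begin{equation}\label{eqInt}
e(D,H_2,\ldots,H_d)=\bigl(\cO_Y(-H_2)\cdots\cO_Y(-H_d)\cdot D\bigr),
\end{equation}
an intersection number on the projective scheme $D$. In particular $e$ is monotone in each argument on $N^d$.

\section{Additive functions are polynomials}\label{SecPoly}

Call a pair $(D,u)\in G\times G$ \emph{split} if $D\ge0$ and $\min(D,\alpha h_f-u)=0$ for some $\alpha\in\QQ_{\ge0}$ and $0\ne f\in R$. The substitution $x=a'$, $u=b-a'$, $D=a-b$ shows that $\phi$ is additive if and only if
\begin{equation}\label{eqSecond}
\Delta_D\Delta_u\phi(x)=0
\end{equation}
whenever $(D,u)$ is split and $x,x+D,x+u,x+D+u\in N$. Split pairs arise from the following observation. If $D\ge0$ and $\alpha h_f\ge u$, then
\begin{equation}\label{eqCut}
(D-\mu,\,u+\mu)\text{ is split, where }\mu=\min(D,\alpha h_f-u).
\end{equation}

\begin{Definition}
A form of degree $j$ is a symmetric $\QQ$-multilinear map $\Phi:G^j\to\RR$. It is admissible if $\Phi(D,u,*)=0$ for all split pairs $(D,u)$. This is no condition when $j\le1$. It is continuous if its restriction to $N^j$ is continuous.
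\end{Definition}

If $\Phi$ is admissible, then $x\mapsto\Phi(x^{[j]})$ satisfies (\ref{eqSecond}) for all $x\in G$, because every term of the second difference contains both $D$ and $u$.

The form $e$ is admissible. Indeed, after scaling a split pair, a power of $f$ is a section of $\cO_Y(-u)$ with no zero on $D$, so (\ref{eqInt}) vanishes. Hence $a\mapsto e(a^{[j]},b^{[d-j]})$ is additive and monotone for each $b\in N$.

\begin{Theorem}\label{ThmPoly}
Let $\phi$ be an additive function on $N$ which is continuous or monotone. Then $\phi$ is continuous, and there are unique continuous admissible forms $\Phi_j$ of degree $j$ such that $\phi(a)=\sum_{j=0}^d\Phi_j(a^{[j]})$.
\end{Theorem}

\begin{proof}
In the group ring $\ZZ[G]$, let $\mathfrak r$ be the ideal generated by the products $([D]-1)([u]-1)$ with $(D,u)$ split. Fix $u_0,\ldots,u_d\in N$. By (\ref{eqJoint}) there are functions $g_i=\alpha_ih_{f_i}-u_i\ge0$, for $1\le i\le d$, whose minimum is $0$. Put $\mu_0=u_0$ and $\mu_i=\min(\mu_{i-1},g_i)$, so that $\mu_d=0$. By (\ref{eqCut}),
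$$
([\mu_{i-1}]-1)([u_i]-1)\in\mathfrak r+([\mu_i]-1)\ZZ[G].
$$
Therefore $\prod_{i=0}^d([u_i]-1)\in\mathfrak r$. Write this product as a finite sum of terms $\pm[w]([D]-1)([u]-1)$ with $(D,u)$ split. Choose $A\in N$ such that $A+w+\{0,D,u,D+u\}\subset N$ for each term.

Division by a positive integer $n$ preserves split pairs. So (\ref{eqSecond}) gives $\Delta_{u_0/n}\cdots\Delta_{u_d/n}\phi(x+A/n)=0$ for all $x\in N$. Since $[u]-1=([u/n]-1)\sum_{i=0}^{n-1}[iu/n]$, we obtain
\begin{equation}\label{eqDiff}
\Delta_{u_0}\cdots\Delta_{u_d}\phi(x+A/n)=0\quad\text{for all }x\in N,\ n\ge1.
\end{equation}

Suppose that $\phi$ is monotone, and fix $a\in N$. For $t\in\QQ_{>0}$ let $\psi(t)=\phi(ta)$, and let $\psi^+(t)$ be its limit from the right. Since $A$ lies between two positive multiples of $a$, we have $\phi(ta+A/n)\to\psi^+(t)$. Taking all $u_i=sa$ in (\ref{eqDiff}) gives $\Delta_s^{d+1}\psi^+=0$ for all $s\in\QQ_{>0}$. Thus $\psi^+$ is a polynomial. As $\psi^+(t')\le\psi(t)\le\psi^+(t)$ for $t'<t$, we have $\psi=\psi^+$. Every $b$ near $a$ satisfies $(1-\epsilon)a\le b\le(1+\epsilon)a$, so $\phi$ is continuous at $a$.

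In either case we may now let $n\to\infty$ in (\ref{eqDiff}). All differences of order $d+1$ vanish on $N$. Hence $\frac1{d!}\Delta_{u_1}\cdots\Delta_{u_d}\phi(x)$ is independent of $x$ and additive in each $u_i$. It extends to a form $\Phi_d$. Subtracting $\Phi_d(a^{[d]})$ and repeating gives the forms $\Phi_j$.

The function $\phi_j(a)=\Phi_j(a^{[j]})$ is a fixed linear combination of $\phi(a),\phi(2a),\ldots,\phi((d+1)a)$. So it is unique, continuous and additive, and $\Phi_j$ is continuous by polarization. Let $j\ge2$ and let $(D,u)$ be split. Choose $A$ with $A+\{0,D,u,D+u\}\subset N$. For $x\in N$, the polynomial $t\mapsto\Delta_D\Delta_u\phi_j(A+tx)$ vanishes on $\QQ_{>0}$. Its coefficient of $t^{j-2}$ is $j(j-1)\Phi_j(D,u,x^{[j-2]})$. By polarization, $\Phi_j$ is admissible.
\end{proof}

\section{Admissible forms and systems of parameters}\label{SecSym}

\begin{Lemma}\label{LemCut}
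Let $\Phi$ be an admissible form.
\begin{enumerate}
\item[1)] Suppose that $D\ge0$ and $g_i=\alpha_ih_{f_i}-u_i\ge0$ for $2\le i\le r$. Let $\mu=\min(D,g_2,\ldots,g_r)$. Then
$$
\Phi(D,u_2,\ldots,u_r,*)=\Phi(\mu,u_2',\ldots,u_r',*)
$$
for some $u_i'\in G$. In particular it is zero if $\mu=0$.
\item[2)] If $u(v)u'(v)=0$ for all $v$, then $\Phi(u,u',*)=0$.
\item[3)] If $u$ and $u'$ are supported over $Z$ and $Z'$, then $\Phi(u,u',*)$ is a sum of values of $\Phi$ in which one argument is supported over $Z\cap Z'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $r=2$, (\ref{eqCut}) gives $\Phi(D-\mu,u_2+\mu,*)=0$. That is,
$$
\Phi(D,u_2,*)=\Phi(\mu,u_2+\mu-D,*).
$$
Iterating proves 1). In 2) and 3) we may assume $u,u'\ge0$, by taking positive and negative parts. In 2) the pair $(u,-u')$ is then split, with $f=1$. In 3) let $\mu=\min(u,u')$. By 2), $\Phi(u-\mu,u'-\mu,*)=0$, so $\Phi(u,u',*)=\Phi(\mu,u+u'-\mu,*)$.
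\end{proof}

A \emph{symbol} on a local ring is a real function $F$ on the parameter ideals which depends only on integral closure and satisfies
$$
F(ff',g)=F(f,g)+F(f',g)
$$
whenever $(f,g)$ and $(f',g)$ are systems of parameters. Here $g$ denotes a sequence of elements.

\begin{Lemma}\label{LemSym}
Let $\Phi$ be an admissible form of degree $d$. Then $F(\mathfrak q)=\Phi(h_{\mathfrak q}^{[d]})$ is a symbol, and $\Phi(h_{I_1},\ldots,h_{I_d})=F(f_1,\ldots,f_d)$ whenever (\ref{eqJoint}) holds.
\end{Lemma}

\begin{proof}
Fix a system of parameters $f_1,\ldots,f_d$, generating $\mathfrak q$. Call $(u_1,\ldots,u_d)\in G^d$ adapted if $\min_i(h_{f_i}-u_i)=0$. Suppose that we increase one entry of an adapted tuple, say $u_1$, by a function $D$ with $0\le D\le h_{f_1}-u_1$. The new tuple is adapted, and $\Phi(D,u_2,\ldots,u_d)=0$ by Lemma \ref{LemCut}, 1). Two adapted tuples can be raised in this way to their entrywise maximum. So $\Phi$ is constant on adapted tuples. Since $(h_{\mathfrak q},\ldots,h_{\mathfrak q})$ is adapted, the constant is $F(\mathfrak q)$. This proves the second assertion.

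Write $[f]=\min(h_f,nh_m)$, with $n$ large. Then $([f],[g_2],\ldots,[g_d])$ is adapted to $(f,g)$, and likewise for $f'$. Also $([f]+[f'],[g_2],\ldots,[g_d])$ is adapted to $(ff',g)$. Hence $F$ is a symbol.
\end{proof}

\section{Symbols on regular local rings}\label{SecReg}

\begin{Proposition}\label{PropSym}
Let $S$ be a regular local ring of dimension $n\ge1$ which contains an infinite field. Every symbol on $S$ is a constant multiple of the multiplicity.
\end{Proposition}

\begin{proof}
A parameter ideal does not change when its generators are changed by elements of a high power of $m_S$. Also, integral closure of $m_S$-primary ideals commutes with completion. So we may assume that $S=\kappa[[x_1,\ldots,x_n]]$, with $\kappa$ infinite. After subtracting a multiple of $e$, we assume that $F(m_S)=0$, and we must show that $F=0$.

This is clear for $n=1$. Let $n\ge2$. The function $\mathfrak q'\mapsto F(x_1S+\mathfrak q'S)$ is a symbol on $\kappa[[x_2,\ldots,x_n]]$, and this holds in any coordinates. So by induction
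\begin{equation}\label{eqOrderOne}
F(f,g)=0\quad\text{if }f\notin m_S^2.
\end{equation}
For a prime $P$ with $\dim S/P=1$, let $v_P$ be the valuation of the normalization of $S/P$. By weak approximation, finitely many distinct $v_P$ are linearly independent as functions on the elements of $m_S$ lying outside all these primes.

\medskip\noindent{\bf Step 1.} \emph{Let $g=(g_2,\ldots,g_n)$ be part of a system of parameters. There are unique real numbers $w_P(g)$, indexed by the minimal primes of $(g)$, such that $F(f,g)=\sum_Pw_P(g)v_P(f)$.}

It suffices to show that $F(f,g)=F(f',g)$ when $v_P(f)=v_P(f')$ for all these $P$. In that case $f$ is integral over $(f')$ modulo $(g)$, since this can be checked modulo minimal primes. So for some $r$ we have a relation
$$
f^r+a_1f'f^{r-1}+\cdots+a_rf'^r\in(g),
$$
and also one with $f$ and $f'$ interchanged. If $v\in V(S)$ and $v(f)<v(f')$, the relation gives $rv(f)\ge v((g))$. Then $(f^r,g)$ and $(f'^r,g)$ both have the value $v((g))$. The case $v(f')<v(f)$ is symmetric. Hence $(f^r,g)\sim(f'^r,g)$, and $rF(f,g)=rF(f',g)$.

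\medskip\noindent{\bf Step 2.} \emph{Call $g$ simple at $P$ if $gS_P=PS_P$. The number $w_P(g)$ is the same for all $g$ which are simple at $P$.}

First compare two simple sequences $(g_2,\eta)$ and $(g_2',\eta)$ which differ in one entry. The ideal $((g_2',\eta):g_2)$ is not contained in $P$. It contains $g_2'$, so it is not contained in a minimal prime of $(\eta)$. By prime avoidance there is a relation $ag_2\equiv bg_2'$ modulo $(\eta)$, where $a$ lies outside $P$ and outside the minimal primes of $(\eta)$. Then $b$ lies outside these primes too. Multiplying by another such element, we may assume $a,b\in m_S$. For all $f\in m_S$ outside finitely many primes of dimension one,
$$
F(f,a,\eta)+F(f,g_2,\eta)=F(f,b,\eta)+F(f,g_2',\eta).
$$
Comparing the coefficients of $v_P(f)$ gives $w_P(g_2,\eta)=w_P(g_2',\eta)$.

Now let $g$ and $g'$ be any two simple sequences, and let $\eta,\eta'$ be obtained by deleting their $i$-th entries. Choose $z\in P$ outside the minimal primes of $(\eta)$ and of $(\eta')$, and outside the ideals $(P^2+(\eta))S_P$ and $(P^2+(\eta'))S_P$. This is possible because $\kappa$ is infinite. We may replace both $i$-th entries by $z$ without changing $w_P$. Doing this for each $i$ in turn makes the two sequences equal.

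\medskip\noindent{\bf Step 3.} \emph{For each $P$ there is a simple sequence with $w_P=0$.}

We may assume $x_2\notin P$. Let $S'=\kappa[[x_2,\ldots,x_n]]$ and $P'=P\cap S'$. Then $S/P$ is finite over $S'/P'$. Let $O$ be the normalization of $S'/P'$, a complete discrete valuation ring. The minimal polynomial $q$ of $x_1\bmod P$ over ${\rm QF}(O)$ is a distinguished polynomial in $O[X]$.

Choose $\eta=(g_3,\ldots,g_n)$ in $P'$, part of a system of parameters of $S'$, which generates $P'S'_{P'}$. Choose $a\in m_{S'}\setminus P'$ which lies in all the other minimal primes of $\eta S'$ and satisfies $aO\subset S'/P'$. Choose $b\in P'$ outside these other primes. Lift $aq$ to $\tilde q\in S'[X]$, and put
$$
g_2=a\tilde q(x_1)+b.
$$
Both $P$ and $L=(x_2,\ldots,x_n)S$ contain $(g_2,\eta)$. Suppose that a prime $Q$ contains $(g_2,\eta)$ but not $L$. Then $Q\cap S'$ is a minimal prime of $\eta S'$. It must be $P'$, since any other would contain $a$ and hence $b$. Now
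$$
\bigl(S/(P',g_2)\bigr)[1/a]=\bigl(O[[x_1]]/(q)\bigr)[1/a]
$$
is a field. Thus $Q=P$. So the minimal primes of $(g_2,\eta)$ are $P$ and $L$, and the sequence is simple at $P$.

Apply (\ref{eqOrderOne}) and Step 1 to $f=x_2+x_1^r$. For all large $r$ we get $0=w_P\,v_P(x_2)+w_L\,r$. Hence $w_P=0$.

\medskip\noindent{\bf Step 4.} Any parameter ideal $\mathfrak q$ is generated by polynomials $f_1,\ldots,f_n$. Choose $r$ with $m_S^r\subset m_S\mathfrak q$. Add to each of $f_2,\ldots,f_n$ a general linear combination of the monomials of degrees $r$ and $r+1$. This does not change $\mathfrak q$. These monomials define an immersion of $\mathbb A^n_\kappa\setminus\{0\}$ into projective space. By Bertini's theorem, $f_2=\cdots=f_n=0$ is now a curve which is smooth away from the origin. By excellence, $(f_2,\ldots,f_n)$ is simple at each of its minimal primes in $S$. Steps 1 to 3 give $F(\mathfrak q)=0$.
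\end{proof}

Together with Lemma \ref{LemSym}, this gives the following.

\begin{Corollary}\label{CorReg}
If $R$ is regular, every admissible form of degree $d$ is a multiple of $e$.
\end{Corollary}

\section{Localization on a model}\label{SecLoc}

Fix a model $Y$ and an integer $j$ with $1\le j\le d$. Call $u\in G$ \emph{negligible} if it is supported over a closed subset of $Y_0$ of dimension less than $d-j$. When $j=d$, only $0$ is negligible.

Let $Z\subset Y_0$ be a subvariety of dimension $d-j$, and suppose that its local ring $S_Z=\cO_{Y,Z}$ is regular. By the dimension formula, $\dim S_Z=j$ and $V(S_Z)$ is the set of $v\in V(R)$ centered at the generic point of $Z$. Let $e_Z$ denote the mixed multiplicity form of $S_Z$.

\begin{Proposition}\label{PropLoc}
Let $\Phi$ be an admissible form of degree $j$ which vanishes whenever one argument is negligible. There are real numbers $c_Z$, indexed by the subvarieties $Z$ as above, with the following properties. Let $W\subset Y_0$ be closed of dimension at most $d-j$. Assume that its components $Z$ of dimension $d-j$ meet $Y_{\rm reg}$.
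\begin{enumerate}
\item[1)] For $u_1,\ldots,u_j\in G_W$ we have $\Phi(u_1,\ldots,u_j)=\sum_Zc_Z\,e_Z(u_1,\ldots,u_j)$.
\item[2)] Let $D\ge0,H_2,\ldots,H_j$ be Cartier divisors supported on $Y_0$. If $W$ is the support of the zero scheme $\mathcal W$ on $D$ of sections $f_i$ of $\cO_Y(-H_i)$, then
$$
\Phi(D,H_2,\ldots,H_j)=\sum_Zc_Z\,\ell(\cO_{\mathcal W,Z}).
$$
\item[3)] If $j\ge2$, $u$ is supported over $W$, and $H$ is a Cartier divisor supported on $Y_0$, then $\Phi(u,H,*)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We begin with 3). By linearity, assume that $u\ge0$ and that $\cO_Y(-H)$ is generated by its sections. Choose a section $f$ which vanishes on no component of $W$. Then $\min(u,h_f-H)$ is negligible, and Lemma \ref{LemCut}, 1) applies.

Next we define $c_Z$. Every element of $G(S_Z)$ is the restriction of an element of $G_Z$. Two functions supported over $Z$ with the same restriction to $V(S_Z)$ differ by a negligible function. So $\Phi$ induces a form $\Phi_Z$ on $G(S_Z)$, which can be computed with any lifts supported over $Z$.

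We claim that $\Phi_Z$ is admissible. Let $j\ge2$, and consider a split pair in $G(S_Z)$, given by $\alpha$ and $f\in S_Z$. Write $f=f'/f''$, where $f'$ and $f''$ are sections of an ample $\cO_Y(-H)$ and $f''$ does not vanish on $Z$. Then $g=\alpha(h_{f'}-H)$ is nonnegative on $V(R)$ and agrees with $\alpha h_f$ on $V(S_Z)$. Choose lifts $D,u$ of the pair, supported over $Z$. Replacing them by $\max(D,0)$ and $\min(u,g)$, we may assume $D\ge0$ and $u\le g$. The function $\min(D,g-u)$ is supported over $Z$ and vanishes on $V(S_Z)$, so it is negligible. By 3) and Lemma \ref{LemCut}, 1),
$$
\Phi(D,u,*)=\Phi(D,u+\alpha H,*)=0.
$$
This proves the claim. By Corollary \ref{CorReg}, $\Phi_Z=c_Ze_Z$ for some $c_Z$. For $j=1$ this holds trivially, since $G(S_Z)$ has dimension one.

An element of $G_W$ is a sum of elements of the spaces $G_Z$ and a negligible function. Terms involving two different components vanish by Lemma \ref{LemCut}, 3). This proves 1).

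For 2), let $\mu=\min(D,\min_i(h_{f_i}-H_i))\in G_W$. Lemma \ref{LemCut}, 1) gives
$$
\Phi(D-\mu,H_2+\mu,\ldots,H_j+\mu)=0.
$$
By 3), all terms of the expansion vanish except $\Phi(D,H_2,\ldots,H_j)$ and $-\Phi(\mu^{[j]})$. The ideal of $\mathcal W$ is a parameter ideal in the regular ring $S_Z$. Hence $e_Z(\mu^{[j]})=\ell(\cO_{\mathcal W,Z})$, and 2) follows from 1).
\end{proof}

\section{Forms of top degree on normal local domains}\label{SecTop}

\begin{Theorem}\label{ThmTop}
Every continuous admissible form $\Phi$ of degree $d$ on $G(R)$ is a constant multiple of $e$.
\end{Theorem}

\begin{proof}
Let $Y$ be a model, and choose $H\in N$ such that $\cO_Y(-H)$ is very ample. Proposition \ref{PropLoc}, with $j=d$, assigns the number $c_p=\Phi(h_{m_p}^{[d]})$ to each closed point $p\in Y_{\rm reg}$. Extend it linearly to a function $c$ on zero-cycles in $Y_{\rm reg}$. Degrees are taken over $R/m_R$.

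\medskip\noindent{\bf Step 1.} \emph{The numbers $c_p$ with $\deg p\le n$ are bounded.}

The sheaf $m_p\cO_Y(-nH)$ is generated by its sections, because a point of degree at most $n$ in projective space is cut out by forms of degree $n$. So $a_p=nH+h_{m_p}$ belongs to $N$, and $\|a_p\|$ is bounded. By continuity at $h_m$, the polynomials $\Phi((h_m+\epsilon a_p)^{[d]})$ in $\epsilon$ are uniformly bounded for rational $\epsilon$ in some interval $[0,\epsilon_0]$. Therefore their leading coefficients $\Phi(a_p^{[d]})$ are bounded. By Proposition \ref{PropLoc}, 3), these are equal to $\Phi((nH)^{[d]})+c_p$.

\medskip\noindent{\bf Step 2.} \emph{If $C\subset Y_0$ is an irreducible curve, then $c_p/\deg p$ is constant on $C\cap Y_{\rm reg}$.}

We may assume that $C$ meets $Y_{\rm reg}$. Take $d-2$ general sections of a high power of $\cO_Y(-H)$ which vanish on $C$. They cut out on the divisor $H$ a one-dimensional scheme $\Gamma$, which has $C$ as a component and for which $\Sigma=\Gamma\setminus Y_{\rm reg}$ is finite. Let $C_i$ be the components of $\Gamma$, with multiplicities $m_i$. Let $O$ be the semilocal ring of $\Gamma_{\rm red}$ at $\Sigma$ and the generic points.

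Any unit $\theta$ of $O$ is a ratio of two sections of some $\cO_Y(-nH)$, neither of which vanishes at any of those points. Apply Proposition \ref{PropLoc}, 2) with each of the two as the last section, and subtract. By \cite[Lemma 1.7.2]{F2}, we get
$$
\sum_im_i\,c({\rm div}(\theta|_{C_i}))=0.
$$

Let $\pi:\tilde C\to C$ be the normalization. The conductor of $O$ provides an effective divisor $M$ on $\tilde C$, with support $\pi^{-1}(\Sigma)$, having the following property. If $\theta$ is a nonzero rational function on $\tilde C$ with $\theta\equiv1\bmod M$, then the function equal to $\theta$ on $C$ and to $1$ on the other components is a unit of $O$. For such $\theta$ we conclude that $c(\pi_*{\rm div}\,\theta)=0$.

Let $\Theta$ and $\Theta_0$ be divisors on $\tilde C$ disjoint from $M$, where $\deg\Theta=0$ and $\deg\Theta_0$ is large. By Riemann--Roch, for each $n$ there is a nonzero $\theta\equiv1\bmod M$ such that $n\Theta+\Theta_0+{\rm div}\,\theta$ is effective. This divisor is disjoint from $M$, and its degree does not depend on $n$. By Step 1, $c(\pi_*(n\Theta+\Theta_0))$ is bounded in $n$. Hence $c(\pi_*\Theta)=0$, which proves Step 2.

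\medskip
Any two closed points of a component $E$ of $Y_0$ lie on an irreducible curve in $E$. So $c_p/\deg p$ has a constant value $\rho_E$ on $E\cap Y_{\rm reg}$. It depends only on the valuation of $E$, since two models on which this valuation appears are isomorphic near its generic point.

\medskip\noindent{\bf Step 3.} \emph{All the $\rho_E$ are equal.}

Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA} says that a hypersurface in the spectrum of a complete local domain of dimension $d$ is connected in dimension $d-2$. It applies to the completed local rings of $Y$, which are normal. Since $Y_0$ is connected, it suffices to compare components $E,E'$ whose intersection contains a point $\xi$ of codimension two in $Y$.

By Lipman's theorem \cite{L}, the two-dimensional ring $\cO_{Y,\xi}$ is resolved by normalized blowups of points over $\xi$. Extending their centers gives a model $Y'\to Y$ whose fiber over $\xi$ lies in $Y'_{\rm reg}$. This fiber is connected, and it meets the strict transforms of $E$ and $E'$. So these two are joined by a chain of components of $Y'_0$ in which neighbors share a closed point of $Y'_{\rm reg}$. Hence $\rho_E=\rho_{E'}$.

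\medskip
Let $\rho$ be the common value. Given $I_1,\ldots,I_d$, take a model on which they are all invertible. General elements of $I_2,\ldots,I_d$ cut out, on the divisor of $I_1$, a finite scheme contained in $Y_{\rm reg}$. By (\ref{eqInt}) its degree is $e(I_1,\ldots,I_d)$. Proposition \ref{PropLoc}, 2) now gives $\Phi=\rho\,e$.
\end{proof}

\section{Invariant forms on power series rings}\label{SecHad}

In this section $R=k[[x_1,\ldots,x_d]]$ with $k$ infinite. The model is the blowup $B$ of $m_R$, so that $B_0=\PP^{d-1}$. Invariance refers to ${\rm SL}_d(k)$.

\begin{Lemma}\label{LemApprox}
Let $\Phi$ be a continuous admissible form of degree $j\ge1$, and let $Z\subset B_0$ be closed. If $\Phi$ vanishes on $G_Z^j$, then $\Phi(D,*)=0$ for every $D$ supported over $Z$.
\end{Lemma}

\begin{proof}
We may assume that $D\ge0$ and that the other arguments $u_2,\ldots,u_j$ lie in $N$. Write $D=a-b$ with $a,b\in N$. Let $z\in G_Z$ be the function of the ideal of $Z$ in $B$. Comparing coefficients on a model gives $D\le Cz$ for some $C$. For $\delta\in\QQ_{>0}$ put
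$$
b_\delta=\min(a,b+\delta h_m)\in N,\qquad D_\delta=a-b_\delta=\max(D-\delta h_m,0).
$$
Where $D_\delta\ne0$ we have $h_m\le(C/\delta)z$.

For $u\in N$ let $u'=\min(u,Mz)\in G_Z$. If $M$ is large, then $u'=u$ wherever $D_\delta\ne0$, for each of $u=a,b_\delta,u_2,\ldots,u_j$. Hence $D_\delta=a'-b_\delta'\in G_Z$. By Lemma \ref{LemCut}, 2),
$$
\Phi(D_\delta,u_2,\ldots,u_j)=\Phi(D_\delta,u_2',\ldots,u_j')=0.
$$
As $\delta\to0$, we have $b_\delta\to b$ in $N$. The lemma follows by continuity.
\end{proof}

\begin{Proposition}\label{PropAvg}
An invariant continuous admissible form $\Phi$ of degree $j\ge1$ vanishes whenever one argument is negligible.
\end{Proposition}

\begin{proof}
Let $Z\subset\PP^{d-1}$ be closed of dimension $r-1$, where $1\le r\le d-j$. Put $s=d-r\ge j$. By induction, assume that $\Phi$ vanishes when one argument is supported over a set of dimension less than $r-1$. By Lemma \ref{LemApprox} and polarization, it suffices to prove that $\Phi(D^{[j]})=0$ for $D=h_{\mathfrak a}$, with $\mathfrak a$ cosupported in $Z$.

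\medskip\noindent{\bf Step 1.} \emph{A grid of translates.}

Choose linear coordinates $x_1,\ldots,x_s,y_1,\ldots,y_r$ such that $Z$ does not meet $\{y=0\}$. There are forms $p_i(x_i,y)$, for $1\le i\le s$, of a common degree $n$, which are monic in $x_i$ and vanish on $Z$. Choose an integer $n_0>0$ so large that
\begin{equation}\label{eqBound}
D+n_0h_m=h_I\quad\text{and}\quad D\le n_0(h_{p_i}-nh_m)\text{ for all }i,
\end{equation}
where $I$ is an $m_R$-primary ideal.

For $\tau\in k$ let $\lambda_\tau=\tau y_1+\tau^2y_2+\cdots+\tau^ry_r$, and let $p_{i,\tau}=p_i(x_i-\lambda_\tau,y)$. Let $q$ be any positive integer. Choose $T\subset k$ with $q$ elements such that, for distinct $\tau,\tau'\in T$, the form $\lambda_\tau-\lambda_{\tau'}$ is not a difference of two roots of any $p_i$ in an algebraic closure of $k(y)$. For $t\in T^s$, let $\sigma_t\in{\rm SL}_d(k)$ send $x_i$ to $x_i-\lambda_{t_i}$ and fix $y$. Then $D_t=\sigma_tD$ is supported over
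$$
Z_t=\{p_{1,t_1}=\cdots=p_{s,t_s}=0\}\subset\PP^{d-1}.
$$

Each $Z_t$ misses $\{y=0\}$ and is finite over $\PP^{r-1}$. By the choice of $T$, $\dim(Z_t\cap Z_{t'})<r-1$ for $t\ne t'$. At a point with $y\ne0$, the value of $p_{i,\tau}$ is a nonzero polynomial in $\tau$ of degree at most $nr$. So each point lies on at most $M=(nr)^s$ of the $Z_t$. Consequently the function $U=\sum_tD_t$ satisfies $\|U\|\le M\|D\|$.

\medskip\noindent{\bf Step 2.} \emph{With $C=Mn_0(1+ns)$, we have $U+Cqh_m\in N$.}

It suffices to find, for each $v\in V(R)$, an element $f\in R$ such that $h_f\ge U+Cqh_m$, with equality at $v$. The ideal generated by these elements and a high power of $m_R$ then has the required function.

Let $\xi$ be the center of $v$ on $B$. Put $T_i=\{\tau\in T\mid p_{i,\tau}(\xi)=0\}$ and $T'=T_1\times\cdots\times T_s$. Then $T'=\{t\mid\xi\in Z_t\}$ has at most $M$ elements. For $t\in T'$ choose $f_t\in\sigma_tI$ with $v(f_t)=v(\sigma_tI)$. Let
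$$
f_0=\prod_{t\in T'}f_t\cdot\prod_{i=1}^s\prod_{\tau\in T\setminus T_i}p_{i,\tau}^{Mn_0},\qquad
\nu=n_0|T'|+Mn_0n\sum_{i=1}^s(q-|T_i|)\le Cq.
$$
Then
$$
h_{f_0}-\nu h_m=\sum_{t\in T'}(h_{f_t}-n_0h_m)+Mn_0\sum_{i=1}^s\sum_{\tau\in T\setminus T_i}(h_{p_{i,\tau}}-nh_m).
$$
The first sum is at least $\sum_{t\in T'}D_t$, with equality at $v$. The terms of the double sum are nonnegative and vanish at $v$. If $t\notin T'$, then $D_t(v)=0$, and $t_i\notin T_i$ for some $i$. By (\ref{eqBound}), $D_t$ is then at most $n_0$ times one term of the double sum. At any valuation at most $M$ of the $D_t$ are nonzero. Hence $h_{f_0}-\nu h_m\ge U$, with equality at $v$. Take $f=f_0x^{Cq-\nu}$, where $x$ is a variable with $v(x)=v(m_R)$.

\medskip\noindent{\bf Step 3.} \emph{The limit.}

The functions $a_q=h_m+U/(Cq)$ lie in $N$ and converge to $h_m$ as $q\to\infty$. By Lemma \ref{LemCut}, 3) and the induction hypothesis, $\Phi(D_t,D_{t'},*)=0$ for $t\ne t'$. So, by invariance,
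$$
\Phi(a_q^{[j]})-\Phi(h_m^{[j]})=\sum_{i=1}^j\binom jiC^{-i}q^{s-i}\,\Phi(D^{[i]},h_m^{[j-i]}).
$$
The left side tends to $0$. The right side is a polynomial in $q$, because $s\ge j$. All its coefficients therefore vanish. In particular $\Phi(D^{[j]})=0$.
\end{proof}

\begin{Theorem}\label{ThmHad}
The invariant continuous additive functions on $N(R)$ are the functions $\sum_{j=0}^dc_je_j$ with $c_j\in\RR$. Such a function is monotone if and only if $c_1,\ldots,c_d\ge0$.
\end{Theorem}

\begin{proof}
The $e_j$ are invariant, additive and monotone, and hence continuous. Conversely, the forms which Theorem \ref{ThmPoly} attaches to an invariant function are invariant, by uniqueness. The form of degree $0$ is a multiple of $e_0=1$. In degree $j\ge1$ we subtract a multiple of $e(*,h_m^{[d-j]})$. It remains to show that an invariant continuous admissible form $\Phi$ of degree $j$ with $\Phi(h_m^{[j]})=0$ is zero.

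By Proposition \ref{PropAvg}, Proposition \ref{PropLoc} applies on $B$. The numbers $c_Z$ define a homomorphism $c$ on the cycles of dimension $d-j$ in $\PP^{d-1}$. Part 2) of that proposition, with $D=h_m$ and with the $H_i$ multiples of $h_m$, shows that $c$ vanishes on the cycle of every complete intersection.

We claim that $c=0$. This is clear for $j=1$. For $j\ge2$, let $X\subset\PP^{d-1}$ be a subvariety of dimension $d-j+1$. Let $f/f'$ be a nonzero rational function on $X$, where $f$ and $f'$ are forms of the same degree. Choose a complete intersection $\Gamma$ of $j-2$ forms which has $X$ as a component. Choose a form $w$ which vanishes on the other components but not on $X$. Choose a form $w'$ of degree $\deg fw$ which vanishes on $X$ but on no other component. If there are no other components, take $w=1$ and $w'=0$.

The forms $fw+w'$ and $f'w+w'$ each cut $\Gamma$ in a complete intersection. Their ratio is $f/f'$ on $X$ and is $1$ on the other components. So the difference of the two cycles is a positive multiple of ${\rm div}(f/f')$. Thus $c$ factors through the Chow group $A_{d-j}(\PP^{d-1})$. This group is generated by a linear subspace, which is a complete intersection. This proves the claim.

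By Proposition \ref{PropLoc}, 1) and Lemma \ref{LemApprox}, $\Phi$ vanishes whenever one argument is supported over a set of dimension at most $d-j$. Let $I_1,\ldots,I_j$ be $m_R$-primary ideals, and choose general $f_i\in I_i$ for $i\ge2$. On a model where the ideals are invertible, these sections cut the closed fiber down to dimension at most $d-j$. So $\min(h_{I_1},\min_{i\ge2}(h_{f_i}-h_{I_i}))$ is supported over such a set. Lemma \ref{LemCut}, 1) gives $\Phi(h_{I_1},\ldots,h_{I_j})=0$.

Finally, suppose that $\phi=\sum c_ie_i$ is monotone, and let $j\ge1$. The ideal $I=(x_1,\ldots,x_{j-1})+m_R^2$ has $e_i(I)=1$ for $i<j$, and $e_j(I)=2$. Hence
$$
0\le\phi(th_I)-\phi(th_m)=c_jt^j+O(t^{j+1})
$$
as $t\to0$, and so $c_j\ge0$.
\end{proof}

\begin{Corollary}\label{CorFil}
Let $\phi=\sum c_je_j$ be an invariant continuous additive function, and let $\mathcal I=\{I_n\}$ be any $m_R$-filtration. Then
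$$
\lim_{n\to\infty}\phi\bigl(\tfrac1nh_{I_n}\bigr)=\sum_{j=0}^dc_j\,e(\mathcal I^{[j]},m_R^{[d-j]}).
$$
\end{Corollary}

\begin{proof}
The numbers $e_j(I_n)/n^j$ converge to $e(\mathcal I^{[j]},m_R^{[d-j]})$; see \cite{C2}.
\end{proof}

The next formula can also be approached through general position arguments. We include it to show how the theorem determines an invariant from its value on $m_R$.

\begin{Corollary}\label{CorKin}
Let $I$ and $J$ be $m_R$-primary ideals. For general $\sigma\in{\rm SL}_d(k)$,
$$
e(I\cdot\sigma J)=\sum_{j=0}^d\binom dje_j(I)\,e_{d-j}(J).
$$
\end{Corollary}

\begin{proof}
By generic freeness, the mixed multiplicities of finitely many fixed ideals with $\sigma J$ are constant for $\sigma$ in a dense open set. The general value of $e(a^{[j]},(\sigma J)^{[d-j]})$ is an invariant, additive, monotone function of $a$, homogeneous of degree $j$. So it equals $c\,e_j(a)$. Taking $a=h_m$ gives $c=e_{d-j}(J)$.
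\end{proof}

\section{Finite extensions}\label{SecNat}

\begin{Theorem}\label{ThmNat}
Conditions 1) and 2) of Theorem \ref{IntroNat} are equivalent.
\end{Theorem}

\begin{proof}
The mixed multiplicities are additive and monotone by Section \ref{SecPoly}. They satisfy (\ref{eqDeg}) because the multiplicity does. So 2) implies 1).

Assume 1). All rings in this proof are of the kind in Theorem \ref{IntroNat}. The integral closure of such a ring in a finite extension of its quotient field is again of this kind. For a finite extension $R\subset R'$, the rule $h_I\mapsto h_{IR'}$ embeds $G(R)$ in $G(R')$, preserving the order and minima.

We first extend $\phi(R;\,\cdot\,,J)$ to $N(R)$. Given $a=\frac1nh_I$, adjoin $n$-th roots of generators of $I$. We obtain $R'$ in which $a=h_{I'}$ for an ideal $I'$. Put
$$
\phi(R;a,J)=\phi(R';I',JR')/[{\rm QF}(R'):{\rm QF}(R)].
$$
By (\ref{eqDeg}), this does not depend on the choices, and it again satisfies (\ref{eqDeg}). Any finite collection of elements of $N(R)$ and functions $\alpha h_f$ is represented by ideals and elements in a single extension. So the extended function is additive and monotone, and therefore continuous.

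Let $A=k[[x_1,\ldots,x_d]]$. Applying (\ref{eqDeg}) to automorphisms shows that $\phi(A;\,\cdot\,,m_A)$ is invariant. By Theorem \ref{ThmHad} it equals $\sum c_je_j$, with $c_1,\ldots,c_d\ge0$.

Now let $R$ and $J$ be arbitrary. A minimal reduction of $J$ defines a finite injection $A\to R$ with $m_AR\sim J$. By (\ref{eqDeg}), we may enlarge $R$ and assume that ${\rm QF}(R)$ is a normal extension of ${\rm QF}(A)$. Let $\Gamma$ be its automorphism group, and let $n=|\Gamma|$. The function
$$
\psi(a)=\phi(R;a,m_AR)-\sum_{j=0}^dc_j\,e(a^{[j]},(m_AR)^{[d-j]})
$$
is continuous and additive on $N(R)$. It is invariant under $\Gamma$, and it vanishes on $N(A)$. By Theorem \ref{ThmPoly} it extends to a polynomial on $G(R)$. This polynomial vanishes on $G(A)$. By Lemma \ref{LemCut}, 2), it satisfies
\begin{equation}\label{eqMod}
\psi(u)+\psi(u')=\psi(\min(u,u'))+\psi(\max(u,u'))\quad\text{for all }u,u'\in G(R).
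\end{equation}

Let $I$ be an $m_R$-primary ideal. Let $a_1\le\cdots\le a_n$ be the functions obtained by arranging the values of the $h_{\gamma I}$, $\gamma\in\Gamma$, in increasing order at each valuation. This can be done by a fixed sequence of steps, each of which replaces two functions by their minimum and maximum. So (\ref{eqMod}) gives
$$
n\,\psi(h_I)=\sum_{\gamma\in\Gamma}\psi(h_{\gamma I})=\sum_{i=1}^n\psi(a_i).
$$
It remains to show that each $a_i$ lies in $G(A)$. The partial sum $a_1+\cdots+a_i$ is the function of the $\Gamma$-stable ideal
$$
K=\sum_{\Gamma'\subset\Gamma,\ |\Gamma'|=i}\ \prod_{\gamma\in\Gamma'}\gamma I.
$$
Let $K_0\subset A$ be the $m_A$-primary ideal generated by the norms of the elements of $K$. For each $v\in V(R)$, a general $f\in K$ satisfies $v(\gamma f)=v(K)$ for all $\gamma\in\Gamma$. Hence $h_{K_0}=[{\rm QF}(R):{\rm QF}(A)]\,h_K$. Thus all the partial sums lie in $G(A)$, and so do the $a_i$. We conclude that $\psi(h_I)=0$, which is 2).
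\end{proof}

\section{Examples}\label{SecEx}

In the first three examples $R=k[[x_1,\ldots,x_d]]$ with $d\ge2$.

\begin{Example}[Invariance]
For $v\in V(R)$, the function $a\mapsto a(v)$ is additive and monotone. It is not a combination of the $e_j$ unless $v$ is the order valuation.
\end{Example}

Indeed, it is homogeneous of degree one, and $e_1(I)$ is the order of $I$.

\begin{Example}[Continuity]
Let $E$ be the prime divisor of the order valuation, on a model where $a$ is $\QQ$-Cartier. The function $\phi(a)=((-a)^{d-1}\cdot E)$ is additive, invariant and nonnegative. It is not a combination of the $e_j$.
\end{Example}

To check additivity, let $d\ge3$ and let $(D,u)$ be a split pair of Cartier divisors. Then $\cO(-u)$ is trivial on $D$. So it is trivial on $E$ if $E\subset D$, and on the effective divisor $D|_E$ otherwise. Hence the associated form is admissible. For $d=2$ the function is linear. In all cases $\phi$ is homogeneous of degree $d-1$. It takes the value $1$ on $m_R$ and the value $0$ on $(x_1^2,x_2,\ldots,x_d)$, whereas $e_{d-1}$ is positive on both.

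\begin{Example}[Translations]
The function $\phi(a)=e(\min(a,2h_m))$ is continuous, monotone and invariant, and it satisfies the additivity identity whenever $f=1$. It is bounded and not constant, so it is not a combination of the $e_j$.
\end{Example}

The identity holds because truncation at $2h_m$ commutes with minima and maxima. In the same way, $e(I+J^2)$ shows that the factor $f$ cannot be omitted from Theorem \ref{IntroNat}.

\begin{Example}[Mixed characteristic]
Theorem \ref{IntroNat} does not carry over to complete normal local domains of mixed characteristic with a fixed residue field of characteristic $p$.
\end{Example}

The multiplicity of $J$ on $R/pR$ satisfies the degree formula, and it is additive and monotone in $I$ because it does not involve $I$. It is homogeneous of degree $d-1$ in $J$, so it is not a multiple of $e(J)$. We do not know the classification in this case.

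\end{document}
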